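\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (continued)}
\newtheorem*{observation}{Observation}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title[]{Four-cycles and the inconsistency of bipartite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite tournament records the outcome of every contest between the members of two groups. Its distance from a ranking is the size of a minimum feedback arc set. We show that this distance equals the smallest number of arcs that meet all directed 4-cycles. It follows that the integrality gap of the standard linear programming relaxation is exactly $2$; the best previous upper bound was $4$. Both results also hold when outcomes are probabilities. We further show that a bipartite tournament with at most $k$ arc-disjoint 4-cycles has a feedback arc set of size at most $3k$, improving on $7k$, and that the factor $2$ can be guaranteed to all members of one group at once.
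\end{abstract}

{\small \textbf{Keywords}: Feedback arc set, bipartite tournaments, Fr\'echet bounds, integrality gap.}

{\small \textbf{JEL Classification}: C44, C61, D71.}

\section{Introduction}

Many data sets compare the members of one group only with the members of another. Examinees meet questions, and the teams of one league meet those of a second. When each cross pair is compared once, the data form a \emph{bipartite tournament}. The classical measure of its inconsistency is the index of \citet{slater}: the smallest number of comparisons that a single ranking of both groups must contradict. This is the size of a minimum \emph{feedback arc set}, and it is NP-hard to compute \citep{guo}.

The smallest possible inconsistency is a directed 4-cycle, and each such cycle yields a Fr\'echet inequality. No ranking agrees with all four of its arcs, so under any random ranking the four probabilities of disagreement add up to at least one. Minimizing total disagreement subject to these inequalities is a linear program. Adding the inequalities of longer cycles, or all triangle inequalities, gives the standard relaxations of the problem. How much of the index can these programs miss? \citet{vz} answered the analogous question for feedback \emph{vertex} sets, where the factor is $2$. For arcs she rounded the linear program within a factor $4$, and to our knowledge the exact factor has remained open since.

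We show that it is $2$, for all three programs. The main step is an identity: the index equals the least number of arcs needed to meet every 4-cycle. Once the identity is available, longer cycles can be forgotten and a short rounding argument finishes the proof. One example introduces the quantities involved and shows why the identity needs an argument.

\begin{example}\label{ex}
Three examinees $b_1,b_2,b_3$ attempt three questions $a_1,a_2,a_3$. We write $b\to a$ if $b$ answers $a$ correctly (a $1$ in the table), and $a\to b$ otherwise.

\begin{center}
\begin{tabular}{c|ccc}
\hline\hline
 & $a_1$ & $a_2$ & $a_3$\\
\hline
$b_1$ & 1 & 0 & 0\\
$b_2$ & 0 & 1 & 0\\
$b_3$ & 0 & 0 & 1\\
\hline\hline
\end{tabular}
\end{center}

\medskip
\noindent There are three 4-cycles, $b_i\to a_i\to b_j\to a_j\to b_i$ for $i<j$, and any two of them share an arc. Assigning disagreement $1/2$ to each correct answer satisfies the three Fr\'echet inequalities at a total cost of $3/2$. Meeting all three cycles takes two arcs, and the ranking $a_2,a_3,b_1,a_1,b_2,b_3$ contradicts exactly two.
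\end{example}

A set that meets every 4-cycle need not be a feedback arc set, even if it is minimal under inclusion. In Example \ref{ex}, take
\[
R=\{a_1\to b_2,\ a_2\to b_3,\ a_3\to b_1\}.
\]
Deleting $R$ leaves a directed 6-cycle, and reversing $R$ creates three new 4-cycles. Our proof builds a ranking that may contradict arcs outside $R$, and pays for them by agreeing with at least as many arcs inside $R$.

The second part of the paper turns to two finer questions. First, we ask how many arc-disjoint 4-cycles can be exhibited as evidence of a large index. We show that their number is always at least a third of the index, where a seventh was known. Second, a ranking with few errors in total may concentrate them on one examinee. We show that a single ranking gives every examinee at most twice her own share of the linear program's cost.

\subsection{Related Literature}

For ordinary tournaments, \citet{acn} introduced the rounding of the linear ordering relaxation by random pivots, \citet{vzw} made pivoting deterministic, and \citet{ks} found an approximation scheme. For general digraphs, \citet{seymour} bounded the gap of the cycle relaxation by $O(\log n\log\log n)$. In the bipartite case, \citet{vz} showed that an earlier $4$-approximation of \citet{gupta} is incorrect and gave a correct one. Hers is the best published guarantee that we know of, and Theorem \ref{thm:gap} halves it. The instances that show our bound to be tight are the \emph{fences}, familiar from the study of binary choice probabilities \citep{gjr,cf}.

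On packing, the closest work is \citet{bjkr}, who prove that $k$ arc-disjoint 4-cycles exist unless there is a feedback arc set of size at most $7(k-1)$. They delete a maximal packing and bound the feedback arc set of the remainder by $c$ times the number of missing cross pairs, with $c=1$. This is a bipartite analogue of an inequality of \citet{css}, and it has recently been studied by \citet{chl}. The resulting constant is $4c+3$. The directed 6-cycle forces $c\geq 1/3$, so improving $c$ cannot bring that constant below $13/3$. Our constant is $3$.

Several of our tools are borrowed. Pivoting comes from \citet{acn} and \citet{vzw}, and pivoting on one side of a bipartite instance was used for clustering by \citet{aalz}. Flipping a set that meets all small obstructions before pivoting appears, also for clustering, in \citet{veldt}. The random threshold in Section \ref{sec:gap} is the device behind Lov\'asz's theorem on covers of partite hypergraphs; see \citet{ahk}. Lemma \ref{lem:menger} adapts the use of Menger's theorem by \citet{mpt} for directed triangles. Section \ref{sec:individual} exploits the local optimality of a median order, in the spirit of \citet{ht}. What we add is a pivoting analysis that loses nothing (Lemma \ref{lem:pivot}) and a matching argument that controls each vertex separately (Lemmas \ref{lem:matching} and \ref{lem:stable}).

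\section{Preliminaries}\label{sec:prelim}

Let $A$ and $B$ be disjoint finite sets, and let $E=(A\times B)\cup(B\times A)$ be the set of all \emph{arcs} between them. A \emph{weighted bipartite tournament} is a map $w:E\to[0,1]$ with
\[
w(a,b)+w(b,a)=1\qquad\text{for all }a\in A,\ b\in B.
\]
We read $w(u,v)$ as the probability that $u$ beats $v$. If $w$ takes only the values $0$ and $1$, we identify it with the \emph{bipartite tournament} $T$ formed by its arcs of weight one. For $R\subseteq E$ we write $w(R)=\sum_{e\in R}w(e)$. All cycles are directed. In statements about running time, the data are rational.

A \emph{ranking} $\sigma$ is a linear order of $A\cup B$. The arc $(u,v)$ is \emph{backward} if $v$ precedes $u$, and $\cost(\sigma)$ is the total weight of the backward arcs. The \emph{index} of $w$ is
\[
\tau(w)=\min_\sigma\cost(\sigma).
\]
For a bipartite tournament, this is the minimum size of a feedback arc set.

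\subsection{Covers and relaxations}

A \emph{short cycle} is a cycle of length $2$ or $4$ in the digraph $(A\cup B,E)$.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A \emph{cover} is a set $R\subseteq E$ that meets every short cycle. We write $\tau_4(w)$ for the least value of $w(R)$ over all covers.
\item A \emph{fractional cover} is a map $\ell:E\to\mathbb R_+$ with $\sum_{e\in C}\ell(e)\geq1$ for every short cycle $C$. We write $\tau_4^*(w)$ for the least value of $\sum_e w(e)\ell(e)$ over all fractional covers.
\end{enumerate}
\end{definition}

Arcs of weight zero can be added to a cover, or given length one, at no cost. For a bipartite tournament $T$, therefore, $\tau_4(T)$ is the least number of arcs of $T$ that meet all 4-cycles of $T$. By duality, $\tau_4^*(T)$ is the largest value of a fractional packing of these cycles.

Two stronger relaxations are in common use. The \emph{cycle relaxation} $\tau^*(w)$ is defined like $\tau_4^*(w)$, with a constraint for every cycle. The \emph{linear ordering relaxation} $\LP(w)$ minimizes $\sum_{(u,v)\in E}w(u,v)\,x(v,u)$ over all $x\geq0$ that satisfy
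\[
x(u,v)+x(v,u)=1,\qquad x(u,v)\leq x(u,t)+x(t,v)
\]
for distinct $t,u,v\in A\cup B$. Here $x(u,v)$ stands for the probability that $u$ precedes $v$. The \emph{integrality gap} of a relaxation is the supremum of $\tau(w)$ divided by its value, over all $w$ with $\tau(w)>0$.

\begin{lemma}\label{lem:chain}
For every $w$, we have $\tau_4(w)\leq\tau(w)$ and $\tau_4^*(w)\leq\tau^*(w)\leq\LP(w)\leq\tau(w)$.
\end{lemma}

\begin{proof}
The backward arcs of a ranking form a cover, and every ranking defines a feasible $x$. Only $\tau^*\leq\LP$ needs comment. Given a feasible $x$, put $\ell(u,v)=x(v,u)$. On a cycle $v_1,\dots,v_k$, the triangle inequalities give $\sum_{j<k}\ell(v_j,v_{j+1})\geq x(v_k,v_1)$. Adding $\ell(v_k,v_1)=x(v_1,v_k)$ gives a total of at least $1$.
\end{proof}

\section{From covers to rankings}\label{sec:identity}

Fix a cover $R$, and call the arcs outside $R$ \emph{kept}. Since $R$ meets every 2-cycle, each pair $a\in A$, $b\in B$ carries at most one kept arc. We call the pair \emph{firm} if it carries one and \emph{loose} otherwise. The kept arcs tell us how to compare two elements of $A$.

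\begin{lemma}\label{lem:tournament}
There is a tournament $\succ$ on $A$ such that $v\succ u$ whenever $(v,b)$ and $(b,u)$ are both kept for some $b\in B$.
\end{lemma}

\begin{proof}
Suppose that both $v\succ u$ and $u\succ v$ are required, through $b$ and $b'$ respectively. Then $b\neq b'$, because a pair carries at most one kept arc. Hence $v,b,u,b'$ is a 4-cycle that misses $R$, which is impossible. Pairs on which nothing is required are oriented arbitrarily.
\end{proof}

The relation $\succ$ may have cycles, so we sort by pivoting. Draw $u\in A$ uniformly. Place each $v\succ u$ before $u$, and the rest of $A$ after $u$. Place each $b\in B$ before $u$ with probability $\lambda(u,b)$, where
\[
\lambda(a,b)=
\begin{cases}
1&\text{if $(b,a)$ is kept,}\\
0&\text{if $(a,b)$ is kept,}\\
w(a,b)&\text{if the pair is loose.}
\end{cases}
\]
Then repeat on each side of $u$. Note the third line: on a loose pair the rule acts \emph{against} the data. If $a$ beats $b$ with certainty and this arc is in $R$, then the pivot $a$ places $b$ first.

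\begin{excont}
Take the cover $R$ from the introduction, together with the arcs of weight zero. The kept arcs give $a_1\succ a_3\succ a_2\succ a_1$. With pivot $a_1$, the elements $a_2,b_1,b_2$ are placed first and $a_3,b_3$ last. The final ranking is $b_2,a_2,b_1,a_1,b_3,a_3$. It contradicts the kept arc $a_3\to b_2$, but it agrees with the arc $a_2\to b_3$ of $R$. Its cost is $3=|R|$.
\end{excont}

To show that such trades always balance, we charge each pair against its part of the cover. Let $r(a,b)$ be the total weight of the arcs of $R$ between $a$ and $b$.

\begin{definition}[Excess]
The \emph{excess} of the pair $a,b$ in a ranking is
\[
e^{\up}(a,b)=w(a,b)-r(a,b)
\]
if $b$ precedes $a$, and
\[
e^{\dn}(a,b)=w(b,a)-r(a,b)
\]
if $a$ precedes $b$.
\end{definition}

The excesses of all pairs add up to $\cost(\sigma)-w(R)$. Put $\varepsilon(a,b)=1$ for a firm pair and $\varepsilon(a,b)=-1$ for a loose one.

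\begin{lemma}\label{lem:excess}
For every pair, $e^{\up}\leq\varepsilon\,(1-\lambda)$ and $e^{\dn}\leq\varepsilon\,\lambda$.
\end{lemma}

\begin{proof}
For a loose pair, $r=1$, so $e^{\up}=-(1-\lambda)$ and $e^{\dn}=-\lambda$. If $(a,b)$ is kept, then $\lambda=0$ and $r=w(b,a)$, so $e^{\up}\leq1$ and $e^{\dn}=0$. If $(b,a)$ is kept, then $\lambda=1$ and $r=w(a,b)$, so $e^{\up}=0$ and $e^{\dn}\leq1$.
\end{proof}

We can now state the identity on which the paper rests.

\begin{theorem}\label{thm:identity}
For every weighted bipartite tournament, $\tau(w)=\tau_4(w)$. Moreover, given any cover $R$, a ranking of cost at most $w(R)$ can be found deterministically with $O(|A|^3|B|)$ arithmetic operations.
\end{theorem}

\noindent\emph{Proof (sketch).} The full proof is in Appendix \ref{app:identity}. Fix $b\in B$ and $u\succ v$ in $A$. The pivot $u$ settles the pair $v,b$ when it places $b$ first, and the pivot $v$ settles the pair $u,b$ when it places $b$ last. By Lemma \ref{lem:excess}, the two expected excesses add up to at most
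\[
\lambda(u,b)\,\bigl(1-\lambda(v,b)\bigr)\,\bigl(\varepsilon(u,b)+\varepsilon(v,b)\bigr).
\]
This can be positive only if $(v,b)$ and $(b,u)$ are both kept, which Lemma \ref{lem:tournament} excludes. Some pivot therefore has non-positive total excess, and induction takes care of the two sides.

\section{The integrality gap}\label{sec:gap}

By Theorem \ref{thm:identity}, rounding a relaxation no longer requires us to produce a ranking. It is enough to produce a cover. This is easy, because every short cycle has as many arcs from $A$ to $B$ as from $B$ to $A$.

\begin{lemma}[Upper bound]\label{lem:round}
Given a fractional cover $\ell$, a cover $R$ with $w(R)\leq2\sum_ew(e)\ell(e)$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
For $\theta\in(0,1/2)$, let
\[
R_\theta=\{e\in A\times B:\ell(e)\geq\theta\}\ \cup\ \{e\in B\times A:\ell(e)\geq\tfrac12-\theta\}.
\]
A short cycle has $k\in\{1,2\}$ arcs in each direction. If it missed $R_\theta$, its length would be less than $k\theta+k(\frac12-\theta)\leq1$. So $R_\theta$ is a cover. If $\theta$ is uniform on $(0,1/2)$, each arc $e$ belongs to $R_\theta$ with probability at most $2\ell(e)$. Hence some $\theta$ meets the bound. As $\theta$ varies, $R_\theta$ takes only $O(|A||B|)$ values, and we can try them all.
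\end{proof}

For the lower bound we enlarge Example \ref{ex}. The \emph{fence} $F_n$ has vertices $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Its arcs are $b_i\to a_i$ for all $i$ and $a_i\to b_j$ for all $i\neq j$.

\begin{lemma}[Lower bound]\label{lem:fence}
For $n\geq2$, we have $\tau(F_n)\geq n-1$ and $\LP(F_n)\leq n/2$.
\end{lemma}

\begin{proof}
Suppose that a ranking agrees with exactly $k$ of the arcs $b_i\to a_i$. For any two of these indices $i,j$, one of $a_i\to b_j$ and $a_j\to b_i$ is backward. The cost is therefore at least $n-k+\binom k2$, which is at least $n-1$.

Next, let $x(a_i,b_j)=1$ and $x(b_j,a_i)=0$ for $i\neq j$, and let $x=1/2$ elsewhere. The triangle inequalities say that $x(u,t)+x(t,v)+x(v,u)\geq1$. At most one of the three terms is zero, since zeros occur only from $B$ to $A$. So $x$ is feasible, and its cost is $n/2$.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:gap}
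For every weighted bipartite tournament,
\[
\tau(w)\leq 2\,\tau_4^*(w),
\]
and a ranking of cost at most $2\tau_4^*(w)$ can be found in deterministic polynomial time. Each of the relaxations $\tau_4^*$, $\tau^*$ and $\LP$ has integrality gap exactly $2$, with or without weights.
\end{theorem}

\begin{proof}
The program that defines $\tau_4^*$ has polynomial size. Solve it, apply Lemma \ref{lem:round}, and then apply Theorem \ref{thm:identity}. By Lemma \ref{lem:chain}, all three gaps are at most $2$. By Lemmas \ref{lem:chain} and \ref{lem:fence}, they are at least $2-2/n$ for every $n\geq 2$, already without weights.
\end{proof}

In the worst case, then, neither the long cycles nor the triangle inequalities add anything to the Fr\'echet inequalities of the short cycles.

\begin{corollary}
Minimum feedback arc set in weighted bipartite tournaments has a deterministic polynomial-time $2$-approximation.
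\end{corollary}

\section{Arc-disjoint cycles}\label{sec:packing}

A family of arc-disjoint cycles is the simplest evidence that the index is large, since each cycle contains its own backward arc. For a digraph $G$, let $\nu_4(G)$ be the largest number of arc-disjoint 4-cycles, and let $\nu(G)$ be the largest number of arc-disjoint cycles of any length. Theorem \ref{thm:identity} immediately gives $\tau(T)\leq4\nu_4(T)$, because the arcs of a maximal packing meet every 4-cycle. A more careful choice of the packing saves one arc per cycle.

\begin{lemma}\label{lem:menger}
Let $G$ be a bipartite digraph with sides $A,B$ and no 2-cycles. In polynomial time we can find an integer $k$, a family of $k$ arc-disjoint 4-cycles, and a set of at most $3k$ arcs that meets every 4-cycle of $G$.
\end{lemma}

\begin{proof}
We use induction on $|B|$; the case $B=\emptyset$ is trivial. Pick $b\in B$, and let $O$ and $I$ be its sets of out-neighbors and in-neighbors, which are disjoint. Consider the network with layers
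\[
\{b\},\quad O,\quad B\setminus\{b\},\quad I,\quad\{b\},
\]
containing the arcs of $G$ that lead from each layer to the next. The two copies of $b$ are its source and its sink. No arc of $G$ appears twice, and the source--sink paths are exactly the 4-cycles through $b$. By Menger's theorem there are, for some $p\geq0$, a family of $p$ arc-disjoint 4-cycles through $b$ and a set $S$ of $p$ arcs that meets all 4-cycles through $b$. A maximum flow computation finds both.

Let $M$ consist of the $2p$ arcs of these cycles that are not incident with $b$. Delete $b$ and $M$. By induction, the remaining digraph has $k'$ arc-disjoint 4-cycles and a set $R'$ of at most $3k'$ arcs that meets all of its 4-cycles. We now have $k=p+k'$ arc-disjoint 4-cycles in $G$. The set $S\cup M\cup R'$ has at most $3k$ arcs and meets every 4-cycle of $G$.
\end{proof}

\begin{theorem}\label{thm:packing}
Every bipartite tournament $T$ satisfies $\tau(T)\leq3\,\nu_4(T)$. In polynomial time we can find an integer $k$, a family of $k$ arc-disjoint 4-cycles, and a feedback arc set of size at most $3k$.
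\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:menger} with Theorem \ref{thm:identity}.
\end{proof}

Example \ref{ex} has $\tau=2$ and $\nu=\nu_4=1$, so the constant cannot be less than $2$. We do not determine the best constant in general, but we can do so up to an error of $o(N^2)$.

\begin{proposition}\label{pro:dense}
Bipartite tournaments on $N$ vertices satisfy $\tau(T)\leq2\,\nu(T)+o(N^2)$. The statement is false if $2$ is replaced by any smaller constant.
\end{proposition}

\begin{proof}
\citet{ny} prove that, in simple digraphs on $N$ vertices, the fractional cycle packing number exceeds $\nu$ by $o(N^2)$. By duality, that number is $\tau^*(T)$. The bound now follows from Theorem \ref{thm:gap}.

For the second claim, replace each vertex of $F_n$ by $t$ copies, so that $N=2nt$. Fix a ranking and draw one copy of each vertex uniformly. The chosen vertices span at least $n-1$ backward arcs, and each arc is chosen with probability $1/t^2$. Hence $\tau\geq(n-1)t^2$. Every cycle uses at least two of the $nt^2$ arcs from $B$ to $A$, so $\nu\leq nt^2/2$. Given $c<2$, fix $n$ with $n-1>cn/2$ and let $t$ grow.
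\end{proof}

\section{Discussion - Individual vs total errors}\label{sec:individual}

The index adds up errors, and says nothing about who bears them. We now show that the factor $2$ can be guaranteed to each member of $B$ separately. In this section $T$ is an unweighted bipartite tournament and $\ell$ is a fractional cover. Let $\cost_b(\sigma)$ be the number of backward arcs of $T$ at $b$, and let $\ell_b$ be the total length of the arcs of $T$ at $b$.

\begin{theorem}\label{thm:individual}
For every fractional cover $\ell$, there is a ranking $\sigma$ such that
\[
\cost_b(\sigma)\leq2\,\ell_b\qquad\text{for all }b\in B.
\]
A ranking with $\cost_b(\sigma)<2\ell_b+1$ for all $b\in B$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
See Appendix \ref{app:individual}.
\end{proof}

Summing over $b$ gives a second proof of $\tau(T)\leq2\tau_4^*(T)$, which uses neither pivots nor thresholds. The theorem also applies when the analyst cares about the worst-treated examinee.

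\begin{corollary}
The problem of minimizing $\max_{b\in B}\cost_b(\sigma)$ has a deterministic polynomial-time $2$-approximation. Its relaxation, which minimizes $\max_b\ell_b$ over fractional covers, has integrality gap exactly $2$.
\end{corollary}

\begin{proof}
Let $q$ be the optimum and let $q^*\leq q$ be the value of the relaxation. Theorem \ref{thm:individual} gives $q\leq2q^*$. It also gives, in polynomial time, a ranking whose value is an integer less than $2q+1$, hence at most $2q$. In Example \ref{ex}, we have $q=1$ and $q^*\leq1/2$.
\end{proof}

\section{Two Extensions}

\subsection{Guttman scales}

A $0/1$ matrix is a \emph{Guttman scale} \citep{guttman} if the supports of its rows form a chain under inclusion. A \emph{switch} is a $2\times2$ submatrix with one $1$ in each row and each column. Read the matrix as a bipartite tournament, as in Example \ref{ex}. Switches are then 4-cycles, and Guttman scales are the acyclic bipartite tournaments. The least number of entries that must be changed to obtain a Guttman scale is thus $\tau$. Finding it is known as chain editing; see \citet{sb}. Our results translate as follows.

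\begin{observation}
The distance of a $0/1$ matrix from the nearest Guttman scale equals the least number of entries that meet every switch. It is at most twice the largest fractional packing of switches, and at most three times the largest number of entry-disjoint switches.
\end{observation}

\subsection{Unequal importance}

Suppose that each vertex $v$ has an importance $\mu_v>0$, and that both weights on the pair $a,b$ are multiplied by $\mu_a\mu_b$. Theorems \ref{thm:identity} and \ref{thm:gap} continue to hold. In the proof of Lemma \ref{lem:pivot}, we average over the pivots $u$ with weights $\mu_u$. Each bracket in \eqref{eq:average} is then multiplied by $\mu_b\mu_u^2$ or $\mu_b\mu_u\mu_v$, and keeps its sign. Lemma \ref{lem:round} is valid for any non-negative weights.

Arbitrary weights on pairs are a different matter. Give weight one to the arcs of a directed 6-cycle, and weight zero to all other arcs between its two sides. Then $\tau=1$ and $\tau_4=0$.

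\section{Concluding remarks}

When every cross pair is compared, the inconsistency of bipartite data is fully described by its smallest contradictions. The index equals the cost of meeting the 4-cycles, and the Fr\'echet inequalities of those cycles always detect at least half of it. No larger fraction can be guaranteed by the standard relaxations, although this does not limit algorithms of other kinds.

Two questions remain. The best constant in Theorem \ref{thm:packing} lies between $2$ and $3$, and Proposition \ref{pro:dense} shows that it is asymptotically $2$, for cycles of any length, when the index is of order $N^2$. Second, our pivoting argument relies on the fact that three vertices span at most two compared pairs. It does not determine the integrality gap for ordinary or multipartite tournaments.

\appendix

\section{Proof of Theorem \ref{thm:identity}}\label{app:identity}

Fix a cover $R$ and a tournament $\succ$ as in Lemma \ref{lem:tournament}. Let $A'\subseteq A$ be non-empty and let $B'\subseteq B$. For $u\in A'$ and $b\in B'$, define
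\begin{align*}
F^{\up}(u,b)&=e^{\up}(u,b)+\sum_{v\in A':\,u\succ v}e^{\up}(v,b),\\
F^{\dn}(u,b)&=e^{\dn}(u,b)+\sum_{v\in A':\,v\succ u}e^{\dn}(v,b).
\end{align*}
These are the total excesses of the pairs at $b$ that the pivot $u$ settles, when $b$ is placed before $u$ and after $u$ respectively.

\begin{lemma}\label{lem:pivot}
There is $u\in A'$ such that $\sum_{b\in B'}\min\{F^{\up}(u,b),F^{\dn}(u,b)\}\leq0$.
\end{lemma}

\noindent\emph{Idea of the proof.} We bound each minimum by the average with weights $\lambda$ and $1-\lambda$, and sum over all pivots. The terms then group into pairs, each of which is non-positive.

\begin{proof}
Fix $b\in B'$, and write $\lambda_u,\varepsilon_u,e^{\up}_u,e^{\dn}_u$ for the values at the pair $u,b$. All sums below range over $A'$. We have
\begin{equation}\label{eq:average}
\begin{aligned}
\sum_{u}\min\{F^{\up}(u,b),F^{\dn}(u,b)\}
&\leq\sum_u\bigl(\lambda_uF^{\up}(u,b)+(1-\lambda_u)F^{\dn}(u,b)\bigr)\\
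&=\sum_u\bigl[\lambda_ue^{\up}_u+(1-\lambda_u)e^{\dn}_u\bigr]
+\sum_{u\succ v}\bigl[\lambda_ue^{\up}_v+(1-\lambda_v)e^{\dn}_u\bigr].
\end{aligned}
\end{equation}
In the last bracket, the first term comes from the pivot $u$ and the second from the pivot $v$. We show that every bracket is non-positive.

\medskip
\noindent Case 1: the bracket of a single $u$. By Lemma \ref{lem:excess}, it is at most $2\varepsilon_u\lambda_u(1-\lambda_u)$. If the pair $u,b$ is firm, then $\lambda_u\in\{0,1\}$ and this bound is zero. If the pair is loose, then $\varepsilon_u=-1$ and the bound is non-positive.

\medskip
\noindent Case 2: the bracket of $u\succ v$. By Lemma \ref{lem:excess}, it is at most $\lambda_u(1-\lambda_v)(\varepsilon_u+\varepsilon_v)$. If this bound were positive, both pairs would be firm, with $\lambda_u=1$ and $\lambda_v=0$. Then $(v,b)$ and $(b,u)$ would both be kept, so that $v\succ u$. This contradicts $u\succ v$.

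\medskip
\noindent Summing \eqref{eq:average} over $b\in B'$ gives a non-positive total. At least one $u$ therefore has a non-positive sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
We show by induction on $|A'|$ that, for all $A'\subseteq A$ and $B'\subseteq B$, there is an order of $A'\cup B'$ in which the pairs of $A'\times B'$ have total excess at most zero. If $A'=\emptyset$, any order will do. Otherwise, take $u$ from Lemma \ref{lem:pivot} and put
\begin{align*}
A_1&=\{v\in A':v\succ u\},& B_1&=\{b\in B':F^{\up}(u,b)\leq F^{\dn}(u,b)\},\\
A_2&=\{v\in A':u\succ v\},& B_2&=B'\setminus B_1.
\end{align*}
Order $A_1\cup B_1$ and $A_2\cup B_2$ by induction. Place the first block before $u$ and the second after $u$. The pairs inside each block have total excess at most zero. The remaining pairs are those of $(A_2\cup\{u\})\times B_1$ and $(A_1\cup\{u\})\times B_2$. Their total excess is
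\[
\sum_{b\in B_1}F^{\up}(u,b)+\sum_{b\in B_2}F^{\dn}(u,b),
\]
which is at most zero by the choice of $u$. This completes the induction.

Taking $A'=A$ and $B'=B$ gives a ranking with $\cost(\sigma)\leq w(R)$. Hence $\tau(w)\leq\tau_4(w)$, and Lemma \ref{lem:chain} gives the reverse inequality. Building $\succ$ takes $O(|A|^2|B|)$ operations, and so does choosing each of the $|A|$ pivots.
\end{proof}

\section{Proof of Theorem \ref{thm:individual}}\label{app:individual}

\noindent\emph{Idea of the proof.} We first order $A$, using only scores derived from $\ell$, and then insert each $b$ at its best position. If $b$ still has $m$ backward arcs, we find a fractional matching of size $m$ between the out-neighbors and in-neighbors of $b$ that appear in the wrong order. Each level set of this matching can be reversed without destroying the order. Since no such reversal improves the score, the matched pairs must carry length at least $m/2$.

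\subsection{Scores}

For distinct $u,v\in A$, let
\[
d(u,v)=\min\{\ell(v,b)+\ell(b,u):\ v\to b\to u\text{ in }T\},
\]
with $\min\emptyset=\infty$. Two paths $v\to b\to u$ and $u\to b'\to v$ form a 4-cycle, so $d(u,v)+d(v,u)\geq1$. For each unordered pair, choose one ordering $(u,v)$ and put
\[
z(u,v)=\min\{1,d(u,v)\},\qquad z(v,u)=1-z(u,v).
\]
Then $0\leq z\leq d$ in both directions. In particular,
\begin{equation}\label{eq:z}
z(o,i)\leq\ell(b,o)+\ell(i,b)\qquad\text{whenever }i\to b\to o\text{ in }T.
\end{equation}
The \emph{score} $Z(\pi)$ of a linear order $\pi$ of $A$ is the sum of $z(u,v)$ over all pairs in which $u$ precedes $v$.

\subsection{A monotone matching}

Fix $\pi$ and $b\in B$. Let $O$ and $I$ be the sets of out-neighbors and in-neighbors of $b$; they partition $A$. Write $<$ for the order $\pi$. A pair $(o,i)\in O\times I$ is \emph{inverted} if $o<i$.

\begin{lemma}\label{lem:matching}
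There are numbers $y(o,i)\in[0,1]$, indexed by the inverted pairs and computable in polynomial time, with the following properties.
\begin{enumerate}
\item The pairs that contain any given element of $A$ have total $y$-value at most $1$.
\item The vertex $b$ can be inserted into $\pi$ with exactly $m=\sum y(o,i)$ backward arcs.
\item If $o<o'<i$, then $y(o,i)\leq y(o',i)$. If $o<i<i'$, then $y(o,i')\leq y(o,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read $A$ in the order $\pi$, keeping a pool that is initially empty. Each element of $O$ joins the pool when it is read. When $i\in I$ is read and the pool is non-empty, remove a uniformly chosen member and match it with $i$. The size $h_i$ of the pool just before $i$ is read is not random. Call $i$ \emph{active} if $h_i\geq1$. Let $y(o,i)$ be the probability that $o$ is matched with $i$. Property (1) is immediate, and $m$ is the number of active elements.

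For (2), insert $b$ just after the last inactive element of $I$, or at the front if there is none. The pool is empty at that point. So the elements of $O$ before $b$ are exactly as many as the active elements before $b$. All elements of $I$ after $b$ are active. The backward arcs at $b$ join it to the elements of $O$ before it and to the elements of $I$ after it, so there are $m$ of them.

For (3), the probability that $o$ is in the pool just before $i$ is read is
\[
s(o,i)=\prod_{j\text{ active},\ o<j<i}\Bigl(1-\frac1{h_j}\Bigr).
\]
We have $y(o,i)=s(o,i)/h_i$ if $i$ is active, and $y(o,i)=0$ otherwise. Replacing $o$ by $o'$ removes factors from the product, which proves the first inequality. For the second, we may assume that $i'$ is the next element of $I$ after $i$. If $h_i\leq1$, the pool is empty after $i$ is read, so $y(o,i')=0$. If $h_i\geq2$, then $h_{i'}\geq h_i-1\geq1$ and
\[
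y(o,i')=\frac{s(o,i)}{h_i}\cdot\frac{h_i-1}{h_{i'}}\leq y(o,i).\qedhere
\]
\end{proof}

For $t\in(0,1)$, let $D_t$ be the set of inverted pairs with $y(o,i)>t$. Let $\pi_{b,t}$ be the tournament on $A$ obtained from $\pi$ by reversing the pairs in $D_t$.

\begin{lemma}\label{lem:linear}
The tournament $\pi_{b,t}$ is a linear order.
\end{lemma}

\begin{proof}
It suffices to exclude cyclic triangles. Pairs within $O$ and pairs within $I$ are unchanged, which leaves two cases.

\medskip
\noindent Case 1: the triangle consists of $o<o'$ and $i$. In $\pi_{b,t}$, the element $o'$ must precede $i$, and $i$ must precede $o$. Only inverted pairs are reversed, so the first condition means that $o'<i$ and $(o',i)\notin D_t$. By Lemma \ref{lem:matching}(3), also $(o,i)\notin D_t$. Then $o$ precedes $i$ in $\pi_{b,t}$, a contradiction.

\medskip
\noindent Case 2: the triangle consists of $i<i'$ and $o$. In $\pi_{b,t}$, the element $o$ must precede $i$, and $i'$ must precede $o$. The first condition means that $o<i$ and $(o,i)\notin D_t$. By Lemma \ref{lem:matching}(3), also $(o,i')\notin D_t$. Then $o$ precedes $i'$ in $\pi_{b,t}$, a contradiction.
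\end{proof}

\subsection{Stable orders}

Call $\pi$ \emph{stable} if $Z(\pi_{b,t})\leq Z(\pi)$ for all $b\in B$ and $t\in(0,1)$.

\begin{lemma}\label{lem:stable}
If $\pi$ is stable, each $b\in B$ can be inserted into $\pi$ with at most $2\ell_b$ backward arcs.
\end{lemma}

\begin{proof}
Fix $b$. Stability says that, for every $t$,
\[
Z(\pi)-Z(\pi_{b,t})=\sum_{(o,i)\in D_t}\bigl(2z(o,i)-1\bigr)\geq0.
\]
Integrating over $t\in(0,1)$ gives $\sum y(o,i)\,(2z(o,i)-1)\geq0$. Hence
\[
m=\sum y(o,i)\leq2\sum y(o,i)\,z(o,i)\leq2\sum y(o,i)\bigl(\ell(b,o)+\ell(i,b)\bigr)\leq2\ell_b,
\]
where the second inequality is \eqref{eq:z} and the third is Lemma \ref{lem:matching}(1). Lemma \ref{lem:matching}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:individual}]
By Lemma \ref{lem:linear}, any order of maximum score is stable. Insert each $b$ as in Lemma \ref{lem:stable}. The insertions do not interfere, because there are no arcs within $B$. This proves the first claim.

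For the second, let $K=2|A|+1$ and round each length up to a multiple of $1/K$. The result is a fractional cover, and each $\ell_b$ grows by less than $1/2$. All values of $z$ are now multiples of $1/K$. Start from any order of $A$. For each $b$, there are at most $|A|^2+1$ distinct sets $D_t$. So in polynomial time we either confirm that the current order is stable or find an order $\pi_{b,t}$ with a larger score. Each such step raises the score by at least $1/K$, and scores lie in $[0,|A|^2]$. We therefore reach a stable order within $K|A|^2$ steps. Lemma \ref{lem:stable}, applied to the rounded cover, gives $\cost_b(\sigma)<2\ell_b+1$ for all $b\in B$.
\end{proof}

\end{document}
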